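\documentclass[12pt,a4paper]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent\emph{Proof.}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\hateq}{\mathrel{\hat{=}}}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Eb}{E^{\partial}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\TF}{\mathrm{TF}}

\begin{document}

\title{Well-posed absorbing boundary conditions for the nonlinear Einstein
equations in generalised harmonic gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Outer boundary conditions that absorb gravitational radiation and constraint
  violations contain second or higher derivatives of the metric. Their analysis
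  in generalised harmonic gauge has so far relied on frozen coefficients. This
  article treats the full nonlinear equations by energy methods. For the
  second-order system we prove local existence, uniqueness, continuous
  dependence and constraint preservation with boundary conditions of any order,
  including prescribed $\Psi_0$ and the Buchman-Sarbach hierarchy. We then prove
  the same for the first-order system and boundary conditions of Lindblom,
  Scheel, Kidder, Owen and Rinne, for which only boundary stability was known.
  If the normal component of the shift has no zero on the boundary, the data may
  violate all the constraints. If they satisfy the constraint that defines the
  reduction, any subluminal normal shift is allowed. The linear first-order
  problem with nonzero normal shift is strongly well posed in $H^1$, with
  initial data and sources. An example shows that the corresponding estimate in
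  $L_2$ is false.
\end{abstract}

\noindent
Section \ref{s:problem} reviews earlier work, sets up the two initial-boundary
value problems and states the main theorems. Section \ref{s:scalar} collects the
tools we need from the scalar wave equation. The linear theory is developed in
section \ref{s:second} for the second-order system and in section \ref{s:first}
for its first-order reduction. The nonlinear theorems are proved in section
\ref{s:nonlinear}, and section \ref{s:concl} lists what remains open.

\section{The outer boundary problem}
\label{s:problem}

\subsection{Earlier work}

A Cauchy evolution of an isolated system is usually cut off at an artificial
timelike boundary. The conditions imposed there should preserve the constraints,
let gravitational waves leave, and lead to a well-posed problem; see
\cite{Rinne2014,SarbachLRR} for reviews. Friedrich and Nagy \cite{FN} met these
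requirements for the nonlinear vacuum equations in a frame formulation that
evolves the Weyl tensor as an independent field. In a metric formulation the
Weyl scalar $\Psi_0$ contains second derivatives of the unknown, and prescribing
it is no longer a maximally dissipative condition.

For the harmonic formulation, Kreiss and Winicour \cite{KW} found
constraint-preserving conditions with a triangular structure. Kreiss, Reula,
Sarbach and Winicour \cite{KRSW1,KRSW2} proved nonlinear well posedness for this
class, which involves only \emph{first} derivatives of the metric.

Lindblom, Scheel, Kidder, Owen and Rinne \cite{Lindblom2006} constructed a
first-order reduction whose boundary conditions absorb constraint violations and
prescribe $\Psi_0$. Rinne \cite{Rinne2006} proved that it is boundary stable.
This is an estimate for frozen coefficients, zero initial data and zero sources.
When the shift points outwards, his proof of constraint preservation also uses
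frozen coefficients. Completing the proof of well posedness is listed as an open
problem in \cite{Rinne2014}.

Ruiz, Rinne and Sarbach \cite{Ruiz2007} studied the second-order system with
conditions of arbitrary order, among them the absorbing hierarchy of Buchman and
Sarbach \cite{BS}. They proved well posedness for frozen coefficients. An
extension to the nonlinear problem by pseudo-differential methods is invoked in
\cite{Rinne2014}, but \cite{Ruiz2007} states it only as an expectation, and I
know of no proof. Later nonlinear results, such as \cite{FS,AA1,AA2}, concern
other gauges or other boundary data. The recent analysis \cite{Seifert} deals
with linear perturbations of flat spacetime.

Three ideas are taken from the literature. The triangular ordering of the metric
components is from \cite{KW,Ruiz2007}. The energy built on a tilted timelike
vector field is from \cite{KRSW1,KRSW2}. Energies of derivatives of the solution
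were used for high-order absorbing conditions by Ha-Duong and Joly \cite{HJ} and
by Baffet and Givoli \cite{BG}, for the linear scalar wave equation.

\subsection{Geometry of the boundary}

Let $\Sigma\subset\mathbb{R}^3$ be a compact domain with smooth boundary $S$, and
put $M=[0,T]\times\Sigma$ and $\T=[0,T]\times S$. Equality on $\T$ is written
$\hateq$. The metric $g_{ab}$ has lapse $\alpha$, shift $\beta^i$, spatial metric
$\gamma_{ij}$ and unit normal $n=\alpha^{-1}(\partial_t-\beta^i\partial_i)$. Let
$s$ be the outward unit normal to $S$ within a slice, and define
\begin{equation}
  \fl b=\frac{s_i\beta^i}{\alpha},\qquad l=\frac{n+s}{\sqrt2},\qquad
  k=\frac{n-s}{\sqrt2},\qquad e=n+bs=\frac{\partial_t-\beta^\perp}{\alpha}.
\end{equation}
The symbol $\perp$ and the indices $A,B$ refer to directions tangent to $S$. An
index $l,k,n,s$ or $e$ denotes contraction with that vector, carried out after
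any differentiation.

We call $g$ \emph{admissible} if the slices are spacelike and $|b|<1$, so that
$\T$ is timelike. The vector $e$ is tangent to $\T$, and $\nu=s+bn$ is an outward
normal. Using the level sets of the Euclidean distance to $S$ and a cut-off, we
extend $l$ into $M$ as a smooth function of $x$ and $g$. The operators
\begin{equation}
  \Box=g^{cd}\partial_c\partial_d,\qquad \ell=l^c\partial_c
\end{equation}
always act on coordinate components.

\subsection{Formulations and boundary conditions}

\subsubsection{The second-order system.}

Given smooth source functions $H_a(x,g)$, the harmonic constraint is
$\C_a=H_a+g^{bc}\Gamma_{abc}$. The reduced vacuum equations, with constraint
damping parameter $\gamma_0$, are \cite{Lindblom2006}
\begin{equation}
  \label{e:reduced}
  R_{ab}-\nabla_{(a}\C_{b)}
  +\gamma_0\left[n_{(a}\C_{b)}-\half g_{ab}n^c\C_c\right]=0.
\end{equation}
They have the form $\Box g_{ab}=F_{ab}(x,g,\partial g)$. For integers
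$p\geqslant1$, $j\geqslant0$ and $L\geqslant1$ we impose the gauge,
constraint-preserving and physical boundary conditions
\begin{eqnarray}
  \label{e:G}
  l^bl^{c_1}\cdots l^{c_p}\,\partial_{c_1}\cdots\partial_{c_p}g_{ab}\hateq f_a,\\
  \label{e:C}
  \ell^j\C_a\hateq\sum_{|\mu|<j}f_{a\mu}{}^{b}\,\partial^\mu\C_b,\\
  \label{e:P}
  \fl\left[l^al^bl^{c_1}\cdots l^{c_{L-1}}\nabla_{c_1}\cdots\nabla_{c_{L-1}}R_{aAbB}
  +\kappa_{AB}\cdot\partial^L\C-f_{AB}\right]^{\TF}\hateq0 .
\end{eqnarray}
Here $\TF$ is the tracefree part with respect to the metric induced on $S$. The
quantities $f_a$, $f_{a\mu}{}^b$ and $f_{AB}$ are arbitrary smooth functions of
$x$ and of the derivatives of $g$ up to order $p-1$, $j$ and $L$, respectively.
The free boundary data are additive terms in $f_a$ and $f_{AB}$ that depend on $x$
alone. The coefficient $\kappa(x,g)$ allows constraints to be added to the
curvature. We require $\kappa=0$ if $j=0$.

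The tensor $W_{AB}=(R_{lAlB})^{\TF}$ is equivalent to $\Psi_0$, so \eref{e:P} with
$L=1$ prescribes $\Psi_0$. For general $L$ it includes the Buchman-Sarbach
condition
\begin{equation}
  (\hat r^2\ell)^{L-1}(\hat r^5\Psi_0)\hateq\mbox{data},
\end{equation}
where $\hat r$ is a radial coordinate. The higher-order conditions of
\cite{Ruiz2007} are the case $p=L+1$, $j=L$.

\subsubsection{The first-order reduction.}
\label{s:reduction}

The system of \cite{Lindblom2006} evolves $g_{ab}$ together with fields $\Pi_{ab}$
and $\Phi_{iab}$ that represent $-n^c\partial_cg_{ab}$ and $\partial_ig_{ab}$. As
in \cite{Rinne2006} we take the parameter $\gamma_1=-1$, while the constant
$\gamma_2$ is arbitrary. Suppress the indices $ab$ and set $\pi=\Pi-\gamma_2g$
and $v=(\pi,\Phi_i)$. Equations (35)--(37) of \cite{Lindblom2006} then read
\begin{eqnarray}
  \label{e:fo1}
  \partial_tg=-\alpha\Pi+\beta^i\Phi_i,\\
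  \label{e:fo2}
  n^c\partial_c\pi+\gamma^{ij}\partial_i\Phi_j=F_0(x,g,v),\\
  \label{e:fo3}
  n^c\partial_c\Phi_i+\partial_i\pi=\alpha^{-1}\MM\Phi_i-\gamma_2\Phi_i .
\end{eqnarray}
The linear map
$\MM h=\half\alpha h_{nn}\Pi+\alpha\gamma^{ij}h_{in}\Phi_j$ is the derivative of
the right-hand side of \eref{e:fo1} with respect to $g$ at fixed $\Pi$ and $\Phi$.
We write $\A v$ for the left-hand sides of \eref{e:fo2} and \eref{e:fo3}. The
reduction introduces the constraints
\begin{equation}
  \Delta_i=\partial_ig-\Phi_i,\qquad
  \Omega_{ij}=\partial_i\Phi_j-\partial_j\Phi_i .
\end{equation}
When $\Delta=0$, the system is equivalent to \eref{e:reduced}.

The boundary conditions are equations (36), (26), (31) and (29) of
\cite{Rinne2006}:
\begin{eqnarray}
  \label{e:fobc}
  l^b(\pi-\Phi_s)_{ab}\hateq\mbox{data},\qquad c^{0-}_a\hateq0,\qquad
  w^-_{AB}\hateq(\mbox{data})^{\TF},\\
  \label{e:inflow}
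  \Omega_{sA}\hateq0\quad\mbox{wherever }b>0 .
\end{eqnarray}
The incoming constraint field $c^{0-}$ and the incoming Weyl field $w^-$ are
defined in section 4 of \cite{Lindblom2006}. We need only two properties of these
lengthy expressions, both of which are part of their construction.
\begin{enumerate}
  \item Each has the form $B^i(x,g)\,\partial_iv+f(x,g,v,\partial_ig)$.
  \item Substitute $\Phi_i=\partial_ig$ and $\Pi=-n^c\partial_cg$, and use
  \eref{e:reduced}. Then $c^{0-}_a$ becomes $\sqrt2\,\ell\C_a$ plus terms linear
  in $\C$, and $w^-_{AB}$ becomes a nonzero multiple of $W_{AB}$ plus terms linear
  in $\C$ and $\partial\C$.
\end{enumerate}
Thus for $\Delta=0$ the conditions \eref{e:fobc} are an instance of
\eref{e:G}--\eref{e:P} with $p=j=L=1$. Nothing below depends on the index
ordering chosen in $w^-$.

\subsection{Main results}

Initial data and evolution equations determine a formal Taylor series in $t$. The
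data are \emph{compatible} if this series satisfies the boundary conditions to all
orders, as it must if there is a smooth solution. For initial data that satisfy
the constraints, compatibility only fixes the Taylor coefficients of the free
boundary data at $t=0$.

We call a problem \emph{locally well posed} if the following holds. For all smooth
compatible data with admissible initial metric there is a $T>0$ and a unique
smooth admissible solution on $M$. Moreover, if a sequence of such data converges
in $C^\infty$ to such data, then the solutions exist on a common time interval and
converge there in $C^\infty$. No smallness is assumed.

\begin{theorem}
  \label{t:second}
  For all $p\geqslant1$, $j\geqslant0$ and $L\geqslant1$, the problem
  \eref{e:reduced}--\eref{e:P} is locally well posed. If
  $\C_a=\partial_t\C_a=0$ initially, then $\C_a=0$ and $R_{ab}=0$ on $M$.
\end{theorem}

\begin{theorem}
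  \label{t:first}
  The first-order system \eref{e:fo1}--\eref{e:fo3} with the boundary conditions
  \eref{e:fobc} and \eref{e:inflow} is locally well posed in each of the following
  classes of initial data:

  \textup{(a)} data for which $b$ has no zero on $S$, with no constraint imposed;

  \textup{(b)} data with $\Delta=0$, where $b$ may vanish or change sign.

  \noindent
  In case \textup{(b)} we have $\Delta=0$ on $M$. If in addition
  $\C_a=\partial_t\C_a=0$ initially, then $R_{ab}=0$ on $M$.
\end{theorem}

The condition $\C_a=\partial_t\C_a=0$ is equivalent to $\C_a=0$ together with the
Hamiltonian and momentum constraints \cite{Lindblom2006}.

\section{The scalar wave equation}
\label{s:scalar}

For the linear problems in sections \ref{s:scalar}--\ref{s:first}, $g$ is a given
smooth admissible metric. It need not satisfy any field equation. The constants
implied by $\lesssim$ depend only on an upper bound for $T$, on finitely many
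derivatives of the coefficients, and on the margins in the strict inequalities
imposed on $g$.

\subsection{Norms}

Let $\Vert\cdot\Vert$ and $\Vert\cdot\Vert_S$ be the $L_2$ norms on $\Sigma$ and
$S$. With $\mu$ running over spacetime multi-indices, we define
\begin{eqnarray}
  \fl E_r[u](t)=\sum_{|\mu|\leqslant r}\Vert\partial^\mu u(t)\Vert^2,\qquad
  \Eb_r[u](t)=\sum_{|\mu|\leqslant r}\int_0^t\Vert\partial^\mu u\Vert_S^2,\qquad
  N_r[u](t)=\sup_{[0,t]}E_r[u]+\Eb_r[u](t).\nonumber
\end{eqnarray}
Note that $\Eb_r$ includes derivatives transversal to $\T$. For a function $q$ on
$\T$, $|q|_r$ is its norm in $H^r([0,t]\times S)$.

A smooth function is \emph{flat} if it vanishes to infinite order at $t=0$. By
Borel's lemma any formal Taylor series is that of a smooth function. Subtracting
this function reduces a linear problem with compatible data to one with flat data
and a flat unknown. The trace theorem and integration in time give
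\begin{equation}
  \label{e:trace}
  \fl \Eb_{r-1}[u](t)\lesssim\int_0^tE_r[u]\quad\mbox{for all }u,\qquad
  N_{r-1}[u](t)\lesssim\int_0^tE_r[u]\quad\mbox{for flat }u .
\end{equation}

All our iterations converge for the same reason. If the squared norms $y_i$ of
successive differences obey
\begin{equation}
  \label{e:volterra}
  y_i(t)\leqslant K\int_0^ty_{i-1},
\end{equation}
then $y_i\leqslant(KT)^i\sup y_0/i!$, so $\sum\sqrt{y_i}$ converges for any $K$
and $T$.

\subsection{The energy inequality}

The material of this subsection follows \cite{KRSW2}. For a one-form $w$ let
$\dv w=g^{cd}\partial_cw_d$ and $Q_{ab}=w_aw_b-\half g_{ab}w^cw_c$. Given a
function $\lambda>0$ on $\T$, choose a future timelike vector field $X$ on $M$
with $X\hateq\lambda l+k$. Then
\begin{equation}
  \nabla^a(Q_{ab}X^b)=w_X\,\dv w-w^a(\iota_X\rmd w)_a+\Or(|w|^2).
\end{equation}
On the boundary, $Q_{ll}=w_l^2$, $Q_{kk}=w_k^2$, $Q_{lk}=\half|w_\perp|^2$ and
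$\sqrt2\,\nu=(1+b)l-(1-b)k$. The outgoing flux $-\sqrt2\,Q(X,\nu)$ is therefore
\begin{equation}
  \label{e:flux}
  \fl \mathcal{F}_\lambda(w)=(1-b)w_k^2-\lambda(1+b)w_l^2
  +\half\left[\lambda(1-b)-(1+b)\right]|w_\perp|^2 .
\end{equation}
The energy $I=\int_\Sigma Q(X,n)$ is equivalent to $\Vert w\Vert^2$. The divergence
theorem gives, for a suitable smooth positive measure on $\T$,
\begin{equation}
  \label{e:energy}
  \fl I(t)+\int_0^t\!\!\int_S\mathcal{F}_\lambda(w)\leqslant I(0)
  +K\int_0^t\left(\Vert w\Vert^2+\Vert\dv w\Vert^2+\Vert\iota_X\rmd w\Vert^2\right).
\end{equation}

Put $\lambda_0=(1+b)/(1-b)$ and $w=\rmd u$. For $\lambda=2\lambda_0$ the
coefficients of $w_k^2$ and $|w_\perp|^2$ in \eref{e:flux} are positive. Hence
\begin{equation}
  \label{e:scalar}
  N_1[u](t)\lesssim E_1[u](0)+|\ell u|_0^2
  +\int_0^t\left(E_1[u]+\Vert\Box u\Vert^2\right).
\end{equation}
For $\lambda=\lambda_0$ the flux vanishes if $u\hateq0$. This proves uniqueness
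for the Dirichlet problem, also when lower-order terms are added to $\Box$.

\subsection{Existence and higher derivatives}
\label{s:tools}

We quote one existence theorem \cite{LP,RM}. Consider a linear symmetric
hyperbolic system with smooth coefficients on $M$ whose outgoing flux is a
non-degenerate quadratic form. Suppose the homogeneous boundary condition defines
a smooth family of subspaces that are maximal non-negative for this form. Then
there is a unique flat solution for all flat sources and boundary data.

The equations $\dv w=F$, $\iota_X\rmd w=G$, where $G_X=0$, form a symmetric
hyperbolic system with flux \eref{e:flux}. Indeed
$X_a\dv w-(\iota_X\rmd w)_a$ has principal matrices
$X_a\delta^c_b+X_b\delta^c_a-X^cg_{ab}$. Take $\lambda=2\lambda_0$, $G=0$ and the
boundary condition $w_l\hateq q$, to which the theorem applies. Then
$\Lie_X\rmd w=0$ and $X$ points out of $M$ at $\T$, so $\rmd w=0$. Thus
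$u=\int_0^tw_t$ is a flat solution of the Sommerfeld problem $\Box u=F$,
$\ell u\hateq q$.

We also use the usual procedure for raising an estimate from $m$ to $r$
derivatives. Take a collar of $\T$ in which the level sets of the distance to $S$
are non-characteristic. Fix finitely many vector fields $Z$, tangent to $\T$, whose
span contains the tangent spaces of these level sets in the collar and all
directions outside it. First apply the estimate to $Z^\mu h$ for
$|\mu|\leqslant r-m$. Then solve the differentiated equations for the missing
transversal derivatives, one at a time. The remainders in the second step contain
at most $r-1$ derivatives of $h$, and for flat $h$ they are bounded by
\eref{e:trace}. We refer to this procedure as \emph{commuting}.

\section{Absorbing boundary conditions of arbitrary order}
\label{s:second}

Let $h$ take values in a finite-dimensional vector space. Let $P_1,\ldots,P_d$ be
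complementary projectors on this space, depending smoothly on the point of $\T$.
We call boundary operators of orders $p_J\geqslant1$ \emph{triangular} if $B_J$
takes values in the range of $P_J$ and
\begin{equation}
  \label{e:triangular}
  B_Jh=P_J\ell^{p_J}h+\sum_{I<J}A_{JI}\cdot P_I\partial^{p_J}h
  +(\mbox{terms of order}<p_J).
\end{equation}
The smooth coefficients $A_{JI}$ may contract the derivatives with any
directions. Put $m=\max p_J$.

\subsection{Energy estimate}

\begin{proposition}
  \label{p:estimate}
  For triangular boundary operators, all $r\geqslant m$ and all smooth $h$,
  \begin{equation}
    \label{e:main}
    N_r[h](t)\lesssim E_r[h](0)+\int_0^tE_{r-1}[\Box h]+\sum_J|B_Jh|_{r-p_J}^2 .
  \end{equation}
\end{proposition}

\begin{proof}
Let $\RR$ be the right-hand side of \eref{e:main} plus $\int_0^tE_r[h]$. Call a
function $q$ on $\T$ \emph{controlled} if $|q|_0^2\lesssim\RR$. By \eref{e:trace},
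derivatives of $h$ of order less than $r$ are controlled, and so are derivatives
of $\Box h$ of order less than $r-1$. We regard $\partial^rh$ as a symmetric
$r$-linear form.

Let $Y_1,\ldots,Y_{r-1}$ be any smooth vector fields, extend $P_J$ smoothly, and
set $u=P_J\partial^{r-1}h(Y_1,\ldots,Y_{r-1})$. Then
$\Vert\Box u\Vert^2\lesssim E_{r-1}[\Box h]+E_r[h]$. So \eref{e:scalar} yields the
rule
\begin{equation}
  \label{e:rule}
  \fl P_J\partial^rh(l,Y_1,\ldots,Y_{r-1})\mbox{ controlled}\quad\Rightarrow\quad
  P_J\partial^rh(\,\cdot\,,Y_1,\ldots,Y_{r-1})\mbox{ controlled}.
\end{equation}

Suppose $P_I\partial^rh$ is controlled for all $I<J$. Differentiating
\eref{e:triangular} along vector fields $Z_1,\ldots,Z_{r-p_J}$ tangent to $\T$, we
find that
\begin{equation}
  P_J\partial^rh(l,\ldots,l,Z_1,\ldots,Z_{r-p_J})
\end{equation}
is controlled. By symmetry we can apply \eref{e:rule} to each of the $p_J$
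arguments $l$ in turn, replacing it with an arbitrary vector field. In particular,
all components of $P_J\partial^rh$ with at most one argument transversal to $\T$
are controlled.

Since $\T$ is non-characteristic and $\partial^{r-2}\Box h$ is controlled, a
component with two or more transversal arguments equals a combination of components
with fewer, up to controlled terms. Hence all of $P_J\partial^rh$ is controlled.

Induction on $J$ gives $\Eb_r[h]\lesssim\RR$. Now \eref{e:scalar}, applied to all
derivatives of $h$ of order less than $r$, gives $N_r[h]\lesssim\RR$. Gronwall's
lemma completes the proof.
\end{proof}

\subsection{Existence}

\begin{proposition}
  \label{p:existence}
  For triangular boundary operators, flat $F$ and flat $q_J$ in the range of $P_J$,
  the problem $\Box h=F$, $B_Jh\hateq q_J$ has a unique flat solution.
\end{proposition}

\begin{proof}
Uniqueness follows from \eref{e:main}.

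We first solve $\Box u=F$, $\ell^pu\hateq q$ by induction on $p$. The case $p=1$
was treated in section \ref{s:tools}. To pass from $p$ to $p+1$, start from $u_0=0$
and solve in turn
\begin{equation}
  \fl \Box z_i=\ell F+[\Box,\ell]u_{i-1},\quad \ell^pz_i\hateq q;\qquad\quad
  \Box u_i=F,\quad \ell u_i\hateq z_i .
\end{equation}
The commutator has order two. For $r\geqslant p+1$, \eref{e:main} therefore gives
\begin{equation}
  N_r[u_{i+1}-u_i]\lesssim\Eb_{r-1}[z_{i+1}-z_i]\lesssim\int_0^tN_r[u_i-u_{i-1}].
\end{equation}
By \eref{e:volterra} the iterates converge in $C^\infty$ to flat functions $u$ and
$z$. These satisfy $\Box(\ell u-z)=0$ and $\ell u-z\hateq0$. Uniqueness for the
Dirichlet problem implies $z=\ell u$ throughout $M$, whence $\ell^{p+1}u\hateq q$.

For the general case write $\mathbf{f}=(F,q_J)$ and
\begin{equation}
  \Vert\mathbf{f}\Vert_r^2(t)=\int_0^tE_{r-1}[F]+\sum_J|q_J|^2_{r-p_J}.
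\end{equation}
Extend the $P_J$ to $M$ as matrices whose sum is the identity. For $J=1,\ldots,d$
solve, component by component,
\begin{equation}
  \Box h_J=F,\qquad
  \ell^{p_J}h_J\hateq q_J-\sum_{I<J}A_{JI}\cdot P_I\partial^{p_J}h_I .
\end{equation}
By \eref{e:main} and induction, $N_r[h_J]\lesssim\Vert\mathbf{f}\Vert_r^2$. Set
$\mathcal{S}\mathbf{f}=\sum_JP_Jh_J$ and define $\mathcal{K}$ by
$(\Box,B_J)\mathcal{S}\mathbf{f}=\mathbf{f}-\mathcal{K}\mathbf{f}$. The terms of
highest order cancel. The interior part of $\mathcal{K}\mathbf{f}$ thus has order
one in the $h_I$, and its $J$th boundary part has order less than $p_J$. By
\eref{e:trace},
\begin{equation}
  \label{e:K}
  \Vert\mathcal{K}\mathbf{f}\Vert_r^2(t)\lesssim\int_0^t\Vert\mathbf{f}\Vert_r^2 .
\end{equation}
So $\sum_{i\geqslant0}\mathcal{K}^i\mathbf{f}$ converges for every $r$, and
$h=\mathcal{S}\sum_i\mathcal{K}^i\mathbf{f}$ is the solution.
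\end{proof}

\subsection{Application to the Einstein equations}

The conditions \eref{e:G}--\eref{e:P} are linear in the highest derivatives of the
metric, with coefficients that depend on $x$ and $g$ only. Let
$c_ah=g^{bc}(\partial_bh_{ca}-\half\partial_ah_{bc})$ be the principal part of
$\C_a$. Up to constant factors the principal boundary operators are
\begin{eqnarray}
  \label{e:linbc}
  B_{\rm G}h=\ell^ph_{la},\qquad B_{\rm C}h=\ell^jc_ah,\nonumber\\
  B_{\rm P}h=\left[\ell^{L-1}\left(\ell^2h_{AB}+\partial_A\partial_Bh_{ll}
  -2\ell\,\partial_{(A}h_{B)l}\right)-2\kappa_{AB}\cdot\partial^Lch\right]^{\TF}.
\end{eqnarray}
Their orders are $p$, $j+1$ and $L+1$, so that $m=\max(p,j+1,L+1)$.

\begin{proposition}
  \label{p:einstein}
  Propositions \ref{p:estimate} and \ref{p:existence} hold for the operators
  \eref{e:linbc}, with arbitrary smooth lower-order terms added.
\end{proposition}

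\begin{proof}
Let $P_1,\ldots,P_5$ select the components $h_{la}$, $h^{\TF}_{AB}$, $h^A{}_A$,
$h_{kA}$ and $h_{kk}$. Up to lower-order terms,
\begin{eqnarray}
  c_lh=-\half\ell h^A{}_A-\partial_kh_{ll}+\partial^Ah_{Al},\nonumber\\
  c_Bh=-\ell h_{kB}-\partial_kh_{lB}+\partial_Bh_{lk}+\partial^Ah^{\TF}_{AB},\\
  c_kh=-\ell h_{kk}+\partial^Ah_{Ak}-\half\partial_kh^A{}_A .\nonumber
\end{eqnarray}
For $\kappa=0$ the operators are therefore triangular in the order $B_{\rm G}$,
$B_{\rm P}$, $\ell^jc_l$, $\ell^jc_B$, $\ell^jc_k$.

The term with $\kappa$ need not be triangular. But if it is present then
$j\geqslant1$, and $ch$ solves a boundary problem of its own. We have
$\Box\,ch=c\,\Box h$ up to derivatives of $h$ of order at most two. Proposition
\ref{p:estimate} for the single operator $\ell^j$, with $r-1$ derivatives, gives
\begin{equation}
  \label{e:ch}
  \fl \Eb_{r-1}[ch]\lesssim E_r[h](0)+|B_{\rm C}h|^2_{r-j-1}
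  +\int_0^t\left(E_{r-1}[\Box h]+E_r[h]\right).
\end{equation}
This bounds $|\kappa\cdot\partial^Lch|^2_{r-L-1}$. So \eref{e:main} follows from
the case $\kappa=0$ and Gronwall's lemma.

For existence, let $\mathcal{S}$ now be the exact solution operator for $\kappa=0$,
and define $\mathcal{K}$ as before. Only the physical boundary component of
$\mathcal{K}\mathbf{f}$ is nonzero. For data of this kind, $h=\mathcal{S}\mathbf{f}$
has $\Box h=0$ and $B_{\rm C}h\hateq0$, so \eref{e:ch} implies \eref{e:K}. The
series $\sum_i\mathcal{K}^i\mathbf{f}$ converges as before.
\end{proof}

\section{The first-order reduction}
\label{s:first}

Let $S_+$ be the part of $S$ where $b>0$. Keeping the principal terms in $v$ of the
equations in section \ref{s:reduction}, we obtain the linear problem
\begin{equation}
  \label{e:folin}
  \fl \A v=F,\qquad
  (B_{\rm G},B_{\rm C},B_{\rm P})v\hateq(q_{\rm G},q_{\rm C},q_{\rm P}),\qquad
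  \Omega_{sA}\hateq\rho_A\ \mbox{ on }S_+ .
\end{equation}
In this section $B_{\rm G}v=l^b(\pi-\Phi_s)_{ab}$, and $B_{\rm C}$ and $B_{\rm P}$
are the operators $B^i\partial_i$ that occur in $c^{0-}$ and $w^-$.

\subsection{Failure of the estimate in $L_2$}
\label{s:counter}

Equation (57) of \cite{Rinne2006} asks for a bound on the $L_2$ norm of the
solution by the $L_2$ norms of the source and the boundary data. No such bound
holds.

Freeze the coefficients, with $n=\partial_t-b\partial_x$ on the domain
$x\leqslant0$, periodic in $y$ and $z$. Consider fields that depend on $t$ and $x$
only, and whose only nonzero characteristic component is $u=(\pi-\Phi_x)_{yz}$.
With zero boundary data the problem reduces to
\begin{equation}
  \partial_tu-(1+b)\partial_xu=F,\qquad \partial_xu\hateq0
\end{equation}
(see equation (67) of \cite{Lindblom2006}). Let $a(t)$ be smooth, zero for
$t\leqslant0$ and positive for $t>0$. Let $\chi$ be smooth with compact support and
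$\chi'(0)=1$. Then
\begin{equation}
  u=a\!\left(t+\frac{x}{1+b}\right)-\frac{\epsilon\,a'(t)}{1+b}\,\chi(x/\epsilon)
\end{equation}
has zero initial data and satisfies the boundary condition. Its source $F$ is
bounded and is supported in a layer of width $\Or(\epsilon)$. So $F\to0$ in $L_2$ as
$\epsilon\to0$, whereas $u$ has a nonzero limit. Since the boundary condition
involves a derivative, we measure the solution in $H^1$ instead.

\subsection{Strong well posedness in $H^1$}

\begin{theorem}
  \label{t:linear}
  Suppose $b$ has no zero on $\T$. Then \eref{e:folin} has a unique smooth solution
  for all smooth compatible data, and
  \begin{eqnarray}
    \label{e:fomain}
    N_1[v](t)&\lesssim& E_1[v](0)+\Vert\Omega(0)\Vert_{S_+}^2
    +|q_{\rm G}|_1^2+|q_{\rm C}|_0^2+|q_{\rm P}|_0^2\nonumber\\
    &&+\int_0^t\left(N_1[F]+|\rho|_1^2\right).
  \end{eqnarray}
  If $S_+$ is empty, $N_1[F]$ may be replaced by $E_1[F]$.
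\end{theorem}

The idea is to split $v$ into two parts. One carries the sources and the constraint
violation $\Omega$, and obeys an algebraic Sommerfeld condition. The other is a
gradient, to which section \ref{s:second} applies.

\medskip
\begin{proof}
Encode $v$ in the spacetime one-form $D$ with $D_n=-\pi$ and $D_i=\Phi_i$. The
spatial part of $\omega=\rmd D$ is $\Omega$, and
\begin{equation}
  \label{e:geometric}
  F':=(\dv D,\ \iota_n\omega)=\A v+(\mbox{undifferentiated terms in }v).
\end{equation}
Write $G=\iota_n\omega$. By Gronwall's lemma it suffices to prove \eref{e:fomain}
with $F'$ in place of $F$.

Suppose $D=\rmd\phi$ with $\Box\phi=0$. Comparing second derivatives in property
(ii) of section \ref{s:reduction}, we see that $B_{\rm G}$, $B_{\rm C}$ and
$B_{\rm P}$ then act on $\phi$ as the operators \eref{e:linbc} with $p=j=L=1$, up to
nonzero factors and lower-order terms.

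\emph{Step 1: the splitting.}
The initial value of $D_l$ on $S$ has $H^{1/2}$ norm $\lesssim E_1[v](0)^{1/2}$. It
therefore extends to a function $f_0\in H^1(\T)$ with $|f_0|_1^2\lesssim E_1[v](0)$.
As $D_l-f_0$ has zero trace at $t=0$, it can be approximated in $H^1(\T)$ by a smooth
function $\chi$ that vanishes near $t=0$. Let $\phi$ be the flat solution of
$\Box\phi=0$, $\ell\phi\hateq\chi$, and set $D'=D-\rmd\phi$. Then $D'$ has the same
initial data, the same $F'$ and the same $\omega$ as $D$. Moreover,
\begin{equation}
  \label{e:Dl}
  |D'_l|_1^2\lesssim E_1[v](0)+\epsilon ,
\end{equation}
where $\epsilon>0$ is as small as we like.

We now call $q$ controlled if $|q|_0^2\lesssim\RR$, where
\begin{equation}
  \fl \RR=\epsilon+E_1[v](0)+\Vert\Omega(0)\Vert_{S_+}^2
  +\int_0^t\left(N_1[F']+|\rho|_1^2+E_1[D']\right).
\end{equation}
By \eref{e:trace}, $D'$ and $F'$ are controlled. Write $D'_{cd}=\partial_cD'_d$. By
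\eref{e:Dl}, $D'_{el}$ and $D'_{Al}$ are controlled. We must control the other
components of $D'_{cd}$.

Let $Y$ be a vector field supported near one connected component of $\T$. Apply
\eref{e:energy} with $X=\sqrt2\,n$ to $w_d=Y^cD'_{cd}$. Since $\dv w$ and
$\iota_n\rmd w$ are derivatives of $F'$ up to terms bounded by $\partial D'$, we get
\begin{equation}
  \label{e:flux1}
  \int_0^t\!\!\int_S\left[(1-b)w_k^2-(1+b)w_l^2-b|w_\perp|^2\right]\leqslant K\RR .
\end{equation}
It follows that all of $w$ is controlled in each of three cases:
\begin{enumerate}
  \item[(A)] $b<0$ and $w_l$ is controlled;
  \item[(B)] $w_l$ and $w_\perp$ are controlled;
  \item[(C)] $b>0$ and $w_e$ and $w_\perp$ are controlled.
\end{enumerate}
For (C), note that $\sqrt2\,w_e=(1+b)w_l+(1-b)w_k$. On the line $w_e=w_\perp=0$ the
integrand in \eref{e:flux1} equals $2b(1-b)w_k^2/(1+b)$, which is positive definite.

\emph{Step 2: components of $\T$ with $b<0$.}
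Apply (A) with $Y$ tangent to $\T$. This controls all tangential derivatives of $D'$.
The flux form in \eref{e:flux1} is non-degenerate, so \eref{e:geometric} can be solved
for the transversal derivative, which is then controlled too.

\emph{Step 3: components of $\T$ with $b>0$.}
We first control $\omega$. The boundary condition on $\Omega$ gives
\begin{equation}
  \label{e:eta}
  \omega_{eA}\hateq\eta_A:=G_A+b\rho_A .
\end{equation}
Let $\bar\Omega$ be the pull-back of $\Omega$ to $S$. Since $\omega$ is closed,
Cartan's formula for the vector field $\alpha e=\partial_t-\beta^\perp$ gives a
transport equation within the boundary,
\begin{equation}
  \label{e:transport}
  (\partial_t-\Lie_{\beta^\perp})\bar\Omega=\rmd_S(\alpha\eta).
\end{equation}
Hence $\Vert\bar\Omega(t)\Vert_{S_+}^2\lesssim\Vert\Omega(0)\Vert^2_{S_+}+|\eta|_1^2$.
Also $\Vert\rho(t)\Vert_{S_+}^2\lesssim\Vert\Omega(0)\Vert^2_{S_+}+|\rho|_1^2$.
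Integrating in time, we see that $\bar\Omega$ and $\rho$ are controlled. Together with
$G$ they make up all of $\omega$. Thus $D'_{cd}$ is symmetric up to controlled terms.
The remaining components are obtained in the following order.
\begin{enumerate}
  \item By symmetry, $D'_{le}$ and $D'_{lA}$ are controlled. Case (C) with $Y=l$
  controls all $D'_{ld}$. In particular $D'_{lk}$ and $D'_{kl}$ are controlled.
  \item Since $\dv D'=-D'_{lk}-D'_{kl}+D'^A{}_A$, the divergence on $S$ of the one-form
  $D'_\perp$ is controlled. So is its curl $\bar\Omega$. On a closed surface,
  integration by parts bounds the $L_2$ norm of the gradient of a one-form by the norms
  of the form, its divergence and its curl. Hence $D'_{AB}$ is controlled.
  \item Case (B) with $Y$ tangent to $S$ controls $D'_{Ak}$, and hence $D'_{kA}$.
  \item Case (B) with $Y=k$ controls $D'_{kk}$.
\end{enumerate}

\emph{Step 4: the estimate.}
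We have shown that $\Eb_1[D']\lesssim\RR$. Applying \eref{e:energy} to $D'$ and its
first derivatives gives $N_1[D']\lesssim\RR$, and Gronwall's lemma removes $E_1[D']$
from $\RR$. The boundary data of $\rmd\phi$ are those of $D$ minus those of $D'$. By
proposition \ref{p:einstein} with $r=2$,
\begin{equation}
  N_2[\phi]\lesssim|q_{\rm G}|_1^2+|q_{\rm C}|_0^2+|q_{\rm P}|_0^2+\Eb_1[D'] .
\end{equation}
Adding the two bounds and letting $\epsilon\to0$ proves \eref{e:fomain}, and with it
uniqueness. Boundary values of $\partial F'$ were used only in \eref{e:transport}, which
gives the last assertion of the theorem.

\emph{Step 5: existence.}
We may assume that the data are flat. Suppose first that $F'$ is prescribed instead of
$F$. On $[0,T]\times S_+$ define the one-form $\eta$ by $\eta_A=G_A+b\rho_A$ and
$\eta_e=0$. Let $\theta$ be the flat solution of $\Lie_e\theta=\eta$. Then $\theta_e=0$,
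and so $\iota_e\rmd\theta=\eta$.

Solve $(\dv D,\iota_n\rmd D)=F'$ with the following algebraic boundary conditions. Where
$b<0$, require $D_l\hateq0$. Where $b>0$, require that the pull-back of $D$ to $\T$ be
$\theta$. The flux form in \eref{e:flux1} has three positive directions in the first case
and one in the second. It is positive definite on the subspaces defined by the homogeneous
conditions, which have dimensions three and one. So the theorem quoted in section
\ref{s:tools} gives a flat solution.

On $S_+$ this solution has $\omega_{eA}=\eta_A$, that is, $\Omega_{sA}=\rho_A$. By
proposition \ref{p:einstein} we can add a flat gradient $\rmd\phi$ with $\Box\phi=0$ so as
to satisfy the other three conditions in \eref{e:folin}. This changes neither $F'$ nor
$\Omega$.

It remains to restore the undifferentiated terms in \eref{e:geometric}. We treat them as
sources and iterate. For flat solutions with zero boundary data, commuting \eref{e:fomain}
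gives $N_r[v]\lesssim\int_0^tN_r[F']$ for all $r\geqslant1$. So the iteration converges in
$C^\infty$ by \eref{e:volterra}.
\end{proof}

\section{The nonlinear problem}
\label{s:nonlinear}

\subsection{Existence, uniqueness and continuous dependence}

We treat theorem \ref{t:second} and theorem \ref{t:first}(a) together. In the
second-order case let $U=g$ and $m=\max(p,j+1,L+1)$. In the first-order case let
$U=(g,v)$ and $m=1$. The \emph{basic estimate} is \eref{e:main} with $r=m$, or
\eref{e:fomain}, respectively.

Let $U_0$ be a smooth function whose Taylor series at $t=0$ is the formal solution. For
$U$ with $U-U_0$ flat, define the next iterate $\hat U$ as follows.
\begin{enumerate}
  \item In the second-order case, $\hat g$ solves the linear problem in which the
  principal coefficients and all other terms of \eref{e:reduced}--\eref{e:P} are
  evaluated on $g$. Put $h=\hat g-g_0$.
  \item In the first-order case, $\hat g$ is found by integrating \eref{e:fo1} with its
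  right-hand side evaluated on $U$. Then $\hat v$ solves \eref{e:folin}, with
  coefficients evaluated on $\hat g$ and all other terms on $(\hat g,v)$. Put
  $h=\hat v-v_0$.
\end{enumerate}
By compatibility the data for $h$ are flat. So proposition \ref{p:einstein} and theorem
\ref{t:linear} provide a smooth $\hat U$ with $\hat U-U_0$ flat.

Write $y_r=N_r[U-U_0]$ and $\hat y_r=N_r[\hat U-U_0]$. Choose $r_0\geqslant2m+6$ so large
that, by Sobolev embedding, $E_{r_0-1}[g]$ bounds the derivatives on which the constant
in the basic estimate depends. Assume $y_{r_0}(T)\leqslant1$. For small $T$, the metrics
that serve as coefficients are then uniformly close to the initial metric. They are
uniformly admissible, a fixed collar is non-characteristic, and in the first-order case
$b$ stays away from zero.

We claim that for $r\geqslant r_0$,
\begin{equation}
  \label{e:tame}
  \hat y_r(t)\leqslant K_r\int_0^t\hat y_r
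  +K_r\left(1+\hat y_{r-1}(t)\right)\int_0^t(1+y_r),
\end{equation}
where $K_r$ depends only on the data, on $U_0$ and on a bound for $y_{r-1}(T)$.

To prove this, commute the basic estimate for $h$. Each resulting term is a bounded
function times a product of derivatives of $U$, of $\hat g$ in the first-order case, and
of $h$. At most one factor involves $h$. The terms are of three kinds.
\begin{enumerate}
  \item Terms from the interior equation and from \eref{e:inflow}. Their factors carry at
  most $r$ derivatives, and the basic estimate places their norms under a time integral.
  \item Terms from the other boundary conditions, apart from those in (iii), and the flat
  remainders that arise in solving for transversal derivatives. Their factors carry at
  most $r-1$ derivatives. For instance, a condition of order $p_J$ in the second-order
  case is differentiated $r-p_J$ times, and its non-principal terms have order $p_J-1$.
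  By \eref{e:trace} these terms reduce to the first kind.
  \item In the first-order case only, terms from \eref{e:fobc} with $r$ derivatives on
  $\hat g$. They contribute $\Eb_r[\hat g]$ without a time integral.
\end{enumerate}
In each product, every factor other than one of highest order carries at most $r/2+m$
derivatives. As $r/2+m+2\leqslant r-1$, these factors are bounded pointwise in terms of
$E_{r-1}$. We estimate the remaining factor in $L_2$. The same count, applied to the time
integral of \eref{e:fo1}, gives in the first-order case
\begin{equation}
  \label{e:ghat}
  N_r[\hat g-g_0](t)+\Eb_r[\hat g](t)\leqslant K_r\int_0^t(1+y_r).
\end{equation}
This takes care of the factors $\hat g$, including those in (iii), and proves
\eref{e:tame}.

Take $r=r_0$ and decrease $T$ until $5K_{r_0}T\leqslant1$. Then \eref{e:tame} gives
$\hat y_{r_0}(T)\leqslant1$. So the iteration starting from $U_0$ is well defined and
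bounded in $N_{r_0}$. From now on $T$ is fixed.

Suppose all iterates are bounded in $N_{r-1}$. Then \eref{e:tame} and Gronwall's lemma give
$\hat y_r\leqslant K\int_0^t(1+y_r)$. By induction, every iterate has
$1+y_r\leqslant\rme^{Kt}$. Thus the iterates are bounded in all $N_r$ on the same interval.

Next apply the basic estimate to the difference of two iterates, using the coefficients of
one of them. The error terms are of the three kinds above with $r=m$. They are linear in
the differences, and their other factors are now bounded. We obtain
\begin{equation}
  \label{e:difference}
  N_m[\hat U-\hat U'](t)\leqslant K\int_0^tN_m[U-U'] .
\end{equation}
By \eref{e:volterra} the iterates converge in $N_m$, and by interpolation they converge in
$C^\infty$. The limit solves the nonlinear problem.

The computation leading to \eref{e:difference} also applies to two smooth solutions. There
are then additional terms from the differences of their initial and boundary data.
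Gronwall's lemma bounds $N_m[U-U']$ by these terms, which proves uniqueness. In the
first-order case this argument needs the two solutions to have the same sign of $b$. That
holds for a short time after any instant at which they agree, which is enough.

Finally, take a sequence of data converging in $C^\infty$. Borel's construction can be
carried out with the same cut-offs for all of them, so that the functions $U_0$ are bounded
in every $C^r$. The solutions then exist on a common interval and are bounded in every $N_r$.
They converge in $N_m$ by the difference estimate, and therefore in $C^\infty$. This proves
local well posedness in theorems \ref{t:second} and \ref{t:first}(a).

\subsection{Preservation of the harmonic constraint}

For a smooth solution of \eref{e:reduced}, the contracted Bianchi identities express
$\Box\C_a$ as a linear combination of $\C$ and $\partial\C$ with smooth coefficients. The
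boundary condition \eref{e:C} is linear and homogeneous as well. For $j\geqslant1$,
proposition \ref{p:estimate} and Gronwall's lemma give
\begin{equation}
  N_j[\C](t)\leqslant K\,E_j[\C](0).
\end{equation}
If $\C=\partial_t\C=0$ initially, the wave equation implies that the right-hand side
vanishes. For $j=0$ we use uniqueness for the Dirichlet problem instead. In both cases
$\C=0$, and \eref{e:reduced} becomes $R_{ab}=0$. This completes the proof of theorem
\ref{t:second}.

\subsection{Preservation of the reduction constraints for arbitrary shift}

Where $b>0$, the components $\Omega_{AB}$ are incoming but receive no boundary condition.
If $b$ changes sign, the boundary is also not uniformly characteristic. A maximum principle
handles both difficulties.

\begin{proposition}
  \label{p:max}
  Consider a smooth admissible solution of \eref{e:fo1}--\eref{e:fo3} that satisfies
  \eref{e:inflow}. Let $\zeta(t)$ be the maximum of $|\Delta|^2$ and $|\Omega|^2$ over
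  $\Sigma$. Then $\zeta(t)\leqslant\rme^{Kt}\zeta(0)$, for a constant $K$ that depends on
  the solution.
\end{proposition}

\begin{proof}
We measure form indices with $\gamma_{ij}$ and the suppressed indices with $\delta_{ab}$.
Subtract \eref{e:fo3}, multiplied by $\alpha$, from the gradient of \eref{e:fo1}. Then take
the spatial exterior derivative and use $\Omega=-\rmd\Delta$. With
$\MM'=\MM-\gamma_2\alpha$ this gives
\begin{equation}
  \label{e:subsidiary}
  \fl \partial_t\Delta=-\iota_\beta\Omega+\MM'\Delta,\qquad
  \partial_t\Omega=\rmd\,\iota_\beta\Omega+\MM'\Omega-\rmd\MM'\wedge\Delta .
\end{equation}
Put $z=|\Delta|^2$ and $y=|\Omega|^2$. Since $\rmd\,\iota_\beta\Omega=\Lie_\beta\Omega$, we
have on all of $M$
\begin{equation}
  \label{e:ineq1}
  \partial_tz\leqslant K_0(y+z),\qquad
  (\partial_t-\beta^i\partial_i)y\leqslant K_0(y+z).
\end{equation}
On the relatively open subset of $\T$ where $b>0$, condition \eref{e:inflow} implies that
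$y=|\bar\Omega|^2$ and that $\iota_\beta\Omega$ pulls back to
$\iota_{\beta^\perp}\bar\Omega$ on $S$. Pulling back \eref{e:subsidiary} and enlarging
$K_0$, we find on this subset
\begin{equation}
  \label{e:ineq2}
  (\partial_t-\beta^{\perp i}\partial_i)y\leqslant K_0(y+z).
\end{equation}

Take $K>2K_0$. Suppose $\rme^{-Kt}\max(y,z)$ attains a positive maximum over $M$ at a point
with $t>0$. Let $u$ be one of $\rme^{-Kt}y$ and $\rme^{-Kt}z$ that attains it. At this point
$\partial_tu\geqslant0$. If $u=\rme^{-Kt}z$, the first inequality in \eref{e:ineq1} gives
$\partial_tu\leqslant(2K_0-K)u<0$, a contradiction.

So $u=\rme^{-Kt}y$. If the point lies in the interior of $\Sigma$, then $\partial_iu=0$. If
it lies on $S$, the derivatives of $u$ along $S$ vanish and $s^i\partial_iu\geqslant0$. In
the interior, and on $S$ if $b\leqslant0$, we thus have
$(\partial_t-\beta^i\partial_i)u\geqslant0$, which contradicts \eref{e:ineq1}. If $b>0$, we
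have $(\partial_t-\beta^{\perp i}\partial_i)u\geqslant0$, which contradicts \eref{e:ineq2}.
Hence the maximum is attained at $t=0$.
\end{proof}

Now consider compatible data with $\Delta=0$. By property (ii) of section
\ref{s:reduction}, they define compatible data for \eref{e:reduced}--\eref{e:P} with
$p=j=L=1$. Theorem \ref{t:second}, which makes no assumption on the sign of $b$, provides a
solution $g$. Setting $\Phi_i=\partial_ig$ and $\Pi=-n^c\partial_cg$, we obtain a solution
of the first-order problem, since \eref{e:inflow} holds trivially.

Conversely, any smooth solution of the first-order problem with these data has $\Delta=0$
by proposition \ref{p:max}. It therefore solves the second-order problem and coincides with
the solution just constructed. Continuous dependence and the vacuum equations carry over
from theorem \ref{t:second}. This proves theorem \ref{t:first}(b).

\section{Conclusions and outlook}
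\label{s:concl}

We have shown that the energy method applies to boundary conditions that contain
arbitrarily many derivatives of the metric. For the second-order system this proves the
nonlinear well posedness expected in \cite{Ruiz2007}, for every member of the
Buchman-Sarbach hierarchy.

For the first-order system, boundary stability with frozen coefficients
\cite{Rinne2006,Rinne2014} is replaced by a nonlinear existence and uniqueness theorem. The
linear estimate with sources that was sought there is false in $L_2$. For nonzero normal
shift it holds with one more derivative, in the form \eref{e:fomain}, and with variable
coefficients and initial data. Constraint preservation holds in the nonlinear theory for any
subluminal normal shift.

Several questions remain. Theorem \ref{t:first} does not cover data with $\Delta\neq0$ when
$b$ vanishes somewhere on the boundary. For the first-order system we have treated only the
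conditions of \cite{Lindblom2006,Rinne2006}, and not the higher-order implementation based
on spherical harmonics in \cite{Rinne2009}. All results are local in time and refer to a
fixed gauge, so they do not address geometric uniqueness \cite{RS}. Finally, the estimates
rest on integration by parts, which makes it natural to ask whether they have discrete
analogues.

\end{document}
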